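\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Maximal perimeter for log-concave product measures]{The maximal perimeter of convex sets and polytopes with respect to log-concave product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the maximal perimeter of a convex set in $\R^n$ with respect to an arbitrary log-concave product measure: it is the median of the $\ell_4$-norm of the vector of hazard rates of the coordinates. More generally, for every $N$ we determine the maximal perimeter of an intersection of $N$ half-spaces. The Gaussian theorems of Ball and Nazarov, including Nazarov's inequality for polytopes, are special cases. For identically distributed coordinates, the Gaussian order $n^{1/4}$ occurs exactly when the density is continuous and its logarithmic derivative has a finite fourth moment.

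We also show that the largest perimeter of a convex set with respect to an isotropic log-concave measure, product or not, is $n+O(\sqrt n)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with an absolutely continuous law $\mu$. A convex set $Q\subset\R^n$ has $\mu$-perimeter
$$\mu^+(\partial Q)=\liminf_{\eta\to0+}\frac{\mu((Q+\eta B_2^n)\setminus Q)}{\eta}.$$
We write $\Gamma(X)=\Gamma_\infty(X)$ for the supremum of $\mu^+(\partial Q)$ over all convex sets, and $\Gamma_N(X)$ for the supremum over intersections of at most $N$ half-spaces. Throughout, $c$ and $C$ are positive absolute constants, and $A\approx B$ means $cB\le A\le CB$.

For the standard Gaussian vector, Ball \cite{Ball} proved that $\Gamma(X)\le Cn^{1/4}$. Nazarov \cite{Naz} proved the matching lower bound, and showed that $\Gamma(X)\approx\|\Sigma^{-1}\|_{HS}^{1/2}$ for a Gaussian vector with covariance $\Sigma$. He also found the bound $\Gamma_N(X)\le C\sqrt{\log N}$ in the standard Gaussian case; see \cite{KOS}. These estimates have been used in the multivariate central limit theorem \cite{Ben}, in learning theory \cite{KOS} and in high-dimensional statistics \cite{CCK}.

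Livshyts determined the order of $\Gamma(X)$ for rotation invariant log-concave vectors \cite{L1}, and studied $\Gamma_N(X)$ in the same class \cite{L2}. In \cite{L3} she turned to general measures. She obtained a lower bound in terms of $\Var|X|$, proved that $\Gamma(X)\le Cn^2$ for isotropic log-concave $X$ (that is, with mean zero and identity covariance), and conjectured the bound $Cn$. Brazitikos, Giannopoulos, Hmadi and Tziotziou \cite{BGHT} obtained $Cn^{3/2}$. The conjecture was then confirmed by Eskenazis, Giannopoulos and Tziotziou \cite{EGT}, through a gradient estimate that goes back to Eldan and Klartag \cite{EK}. Together with the lower bound of \cite{L3} and the thin shell theorem of Klartag and Lehec \cite{KL}, this gives
$$cn^{1/4}\le\Gamma(X)\le Cn$$
for all isotropic log-concave vectors. It does not tell where in this range a given measure lies. To our knowledge, this was open even for the density $2^{-n}e^{-\|x\|_1}$.

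We solve the problem for all log-concave vectors with independent coordinates. For a log-concave density $f$ on $\R$ with distribution function $F$, define on the interior of its support
$$p=\min(F,1-F),\qquad h=\frac fp .$$
Thus $h$ is the two-sided hazard rate. A subscript $i$ will refer to the coordinate $X_i$.

\begin{theorem}\label{main}
Let $X$ be a random vector in $\R^n$ whose coordinates are independent and have log-concave densities. Then
$$\Gamma(X)\approx\Med\Big(\sum_{i=1}^n h_i(X_i)^4\Big)^{1/4},$$
where $\Med$ denotes any median.
\end{theorem}

No symmetry, smoothness or normalization is assumed, and the laws of the coordinates may differ. For Gaussian coordinates with variances $\sigma_i^2$, the right hand side has order $(\sum\sigma_i^{-4})^{1/4}$, which is Nazarov's theorem. For the unit cube it has order $n$. For $2^{-n}e^{-\|x\|_1}$ we have $h_i\equiv1$, and the answer is $n^{1/4}$.

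Theorem \ref{main} is the case $N=\infty$ of a formula that holds for any number of facets. For $R>0$ put
$$a_i=\min\Big(1,\frac{h_i(X_i)^2}{R^2}\Big),\qquad
\Psi_N(R)=\sum_{i=1}^n\E\Big[a_i^2\,1_{\{p_i(X_i)\ge N^{-a_i}\}}\Big],$$
where the indicator equals $1$ if $N=\infty$. The function $\Psi_N$ is non-increasing and tends to $0$ at infinity.

\begin{theorem}\label{poly}
Let $X$ be as in Theorem \ref{main}, and let $4\le N\le\infty$. Then
$$\Gamma_N(X)\approx R_N:=\inf\{R>0:\ \Psi_N(R)\le1/4\}.$$
\end{theorem}

The proof also shows that $\max_{j\le N}(\langle X,\nu_j\rangle-b_j)$ has density at most $CR_N$, for all unit vectors $\nu_j$ and all real $b_j$. This is the form in which Nazarov's inequality is used in \cite{CCK}. We list three consequences; the computations are in the Appendix.

\begin{observation}\label{o1}
Let the $X_i$ have a common log-concave density $f$. Then $\Gamma(X)=O(n^{1/4})$ as $n\to\infty$ if and only if $f$ is continuous on $\R$ and $\int|f'/f|^4f<\infty$.
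\end{observation}

\begin{observation}\label{o2}
Let the $X_i$ have density proportional to $x^{s-1}e^{-x}$ on $(0,\infty)$, where $s\ge1$, and let $n\ge2$. Up to constants depending on $s$, the quantity $\Gamma(X)$ equals $n^{1/s}$ if $s<4$, $(n\log n)^{1/4}$ if $s=4$, and $n^{1/4}$ if $s>4$.
\end{observation}

\begin{observation}\label{o3}
Let $X$ be Gaussian, let $\sigma_1^2\le\dots\le\sigma_n^2$ be the eigenvalues of its covariance, and put $\sigma_{n+1}=\infty$. For $4\le N<\infty$,
$$\Gamma_N(X)\approx\min_{0\le k\le n}\Big[\Big(\sum_{i\le k}\sigma_i^{-4}\Big)^{1/4}+\frac{\sqrt{\log N}}{\sigma_{k+1}}\Big].$$
\end{observation}

For dependent coordinates we do not obtain a general formula. However, the two basic lemmas below do not require independence, and they lead to two further results. The first gives the asymptotically exact constant in the conjecture of Livshyts.

\begin{theorem}\label{iso}
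Every isotropic log-concave random vector $X$ in $\R^n$ satisfies
$$\Gamma(X)\le n+\sqrt n+1.$$
If the coordinates are independent centered standard exponentials, then $\Gamma(X)\ge n$.
\end{theorem}

The second extends \cite[Observation 3]{L3} to arbitrary covariance and removes the assumption of unconditionality made there. Its first half relies on a recent theorem of Letwin \cite{Let}, which is not used elsewhere in the paper.

\begin{proposition}\label{hess}
A log-concave vector $X$ with covariance $\Sigma$ satisfies $\Gamma(X)\ge c\|\Sigma^{-1}\|_{HS}^{1/2}$. If its density is $e^{-V}$, where $V\in C^2(\R^n)$ and $\nabla^2V\le T$ for a fixed matrix $T$, then $\Gamma(X)\le3\|T\|_{HS}^{1/2}$.
\end{proposition}

Our lower bound uses random polytopes, as do those of Nazarov \cite{Naz} and Livshyts \cite{L3}. Their normals are uniformly distributed in direction. Ours are sparse, with entries on many scales chosen according to the hazard rates. The upper bound, like Ball's, comes from integration by parts. We integrate twice, with weights that absorb the lack of smoothness of the densities.

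Section 2 contains the lower bound in Theorem \ref{poly}. Section 3 contains the upper bound and the proofs of the other results.

\section{Proof of the lower bound in Theorem \ref{poly}}

We first collect some one-dimensional facts. Let $f$ be a log-concave density on $\R$, let $J$ be the interior of its support, and let $m$ be its median. We set $f=0$ outside $J$, so that $f$ is lower semicontinuous. By Pr\'ekopa's theorem, $F$ and $\bar F=1-F$ are log-concave. Hence, on $J$,
\begin{equation}\label{mon}
r^+=f/\bar F\ \text{ is non-decreasing},\qquad r^-=f/F\ \text{ is non-increasing}.
\end{equation}
So $h=\max(r^+,r^-)$ is continuous, non-increasing to the left of $m$ and non-decreasing to the right of $m$. It tends to infinity at a finite endpoint of $J$, because $\log p\to-\infty$ there. From (\ref{mon}) we also get
\begin{equation}\label{basic}
|f'|\le hf\ \text{ a.e.},\qquad \sup_{t\ge x}f(t)\le\frac{f(x)}{F(x)},\qquad\sup_{t\le x}f(t)\le\frac{f(x)}{\bar F(x)}.
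\end{equation}
In particular, $\|f\|_\infty\le h(m)=\min h$. If $\xi$ has density $f$, then $p(\xi)$ is uniform on $(0,1/2)$.

The first lemma holds without independence or log-concavity.

\begin{lemma}\label{random}
Let $X$ have a lower semicontinuous density $f$ on $\R^n$, and let $\theta$ be a random vector independent of $X$. Let $L_\theta(x)=e^{\langle\theta,x\rangle-\Lambda(\theta)}$, where $\Lambda$ is any real measurable function, and put $\bar L(x)=\E_\theta L_\theta(x)$. Then, for finite $N$,
$$\Gamma_N(X)\ge\E\Big[|\theta|\,L_\theta(X)\exp\Big(-\frac{L_\theta(X)}N-\bar L(X)\Big)\Big].$$
\end{lemma}

\begin{proof}
Take copies $\theta^1,\dots,\theta^N$ of $\theta$ and standard exponential variables $\mathcal E_1,\dots,\mathcal E_N$, all independent. Write $L_j=L_{\theta^j}$ and consider the polytope
$$Q=\{x:\ L_j(x)\le N\mathcal E_j\ \text{ for all }j\}.$$
For $\theta^j\ne0$, let $D_j$ be the set of points at which the $j$th constraint is an equality and all the others are strict. The prisms $D_j+(0,\eta]\,\theta^j/|\theta^j|$ lie in $(Q+\eta B_2^n)\setminus Q$. They are disjoint, since the nearest point map onto $Q$ sends the $j$th prism to $D_j$. By Fatou's lemma,
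$$\Gamma_N(X)\ge\mu^+(\partial Q)\ge\sum_{j:\,\theta^j\neq0}\int_{D_j}f\,d\mathcal H^{n-1}.$$
Condition on $\theta^1,\dots,\theta^N$. The signed distance of the $j$th hyperplane from the origin has density $|\theta^j|N^{-1}L_j(x)e^{-L_j(x)/N}$ at the point $\langle x,\theta^j\rangle/|\theta^j|$. The other constraints hold strictly at $x$ with probability $\prod_{l\ne j}e^{-L_l(x)/N}$. By Fubini's theorem, the conditional expectation of the last sum is
$$\frac1N\sum_{j=1}^N\int_{\R^n}|\theta^j|L_j(x)\prod_{l=1}^Ne^{-L_l(x)/N}f(x)\,dx.$$
Now average over the normals, using $\E e^{-L_l(x)/N}\ge e^{-\bar L(x)/N}$ for $l\ne j$.
\end{proof}

We shall take $L_\theta$ to be the density of an exponential tilt with respect to $\mu$, and control $\bar L$ by its second moment. This is the computation used for lower bounds in minimax testing; see Ingster and Suslina \cite{IS}. It requires that tilts on different scales be weakly correlated.

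\begin{lemma}\label{tilts}
Let $\xi$ have a log-concave density. Suppose that $z_1\ge z_2$ lie in $J$, that $t_1\ge t_2>0$, and that $r^+(z_j)\ge4t_j$ for $j=1,2$. Put $q_j=P(\xi>z_j)$ and $L_j(x)=e^{t_jx}/\E e^{t_j\xi}$. Then
$$\E L_1(\xi)L_2(\xi)\le3q_1^{-1/4}q_2^{-3/4}.$$
\end{lemma}

\begin{proof}
By (\ref{mon}), for $y\ge0$,
\begin{equation}\label{tail}
P(\xi>z_j+y)\le q_je^{-4t_jy}.
\end{equation}
Since $\E e^{t_j\xi}\ge q_je^{t_jz_j}$, we have $L_j(x)\le q_j^{-1}e^{t_j(x-z_j)}$. Also, $L_2(x)\le L_2(z_1)e^{t_1(x-z_1)_+}$. Splitting the expectation at $z_1$ and using (\ref{tail}), we obtain
$$\E L_1(\xi)L_2(\xi)\le L_2(z_1)\Big(1+\E\big[e^{2t_1(\xi-z_1)}\,\big|\,\xi>z_1\big]\Big)\le3L_2(z_1).$$
Finally, (\ref{tail}) gives $L_2(z_1)\le q_2^{-1}e^{t_2(z_1-z_2)}\le q_2^{-1}(q_2/q_1)^{1/4}$.
\end{proof}

\subsection{The construction.} Suppose that $\Psi_N(R)>1/4$. We must show that $\Gamma_N(X)\ge cR$. Since $\Psi_N(R)$ increases to $\Psi_\infty(R)$ as $N\to\infty$, we may assume that $N$ is finite. Replacing $X$ by $-X$ if necessary, we may also assume that the events $\{X_i>m_i\}$ contribute more than $1/8$ to $\Psi_N(R)$.

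For an integer $k\ge0$ let
$$Z_{ik}=\{x\in J_i:\ x>m_i,\ h_i(x)>2^{-k-1}R\},\qquad q_{ik}=P(X_i\in Z_{ik})\le\tfrac12.$$
If $Z_{ik}$ is non-empty, it is an interval $(z_{ik},\sup J_i)$, and $r_i^+(z_{ik})\ge2^{-k-1}R$. Call the pair $(i,k)$ \emph{good} if
\begin{equation}\label{good}
q_{ik}\ge N^{-4^{-k}}.
\end{equation}
If $X_i>m_i$ and $4^{-k-1}<a_i\le4^{-k}$, then $X_i\in Z_{ik}$, and so $q_{ik}\ge p_i(X_i)$. If in addition $p_i(X_i)\ge N^{-a_i}$, then $(i,k)$ is good. Hence, with $s_{ik}=16^{-k}q_{ik}$,
$$\sum_{(i,k)\text{ good}}s_{ik}>\frac18.$$

\emph{Case 1: the good pairs with $k=0$ contribute at least $1/16$.} Choose a minimal set $I$ of indices such that all $(i,0)$, $i\in I$, are good and $\sum_{i\in I}q_{i0}\ge1/16$. This sum is at most $9/16$, so $|I|\le N$ by (\ref{good}). The polytope $Q=\{x:x_i\le z_{i0}\text{ for }i\in I\}$ satisfies
$$\mu^+(\partial Q)\ge\sum_{i\in I}f_i(z_{i0})\prod_{j\in I\setminus\{i\}}(1-q_{j0})\ge\frac R2\cdot\frac1{16}\cdot\frac7{16}.$$

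\emph{Case 2: the good pairs with $k\ge1$ contribute more than $1/16$.} Each such $s_{ik}$ is at most $1/32$. So there is a finite family $\mathcal G$ of these pairs with
$$\frac1{16}\le s:=\sum_{\mathcal G}s_{ik}\le\frac18.$$
Put $t_k=2^{-k-3}R$ and $\lambda_{ik}=\frac13 4^{-k}q_{ik}$. Let $\theta$ have independent coordinates, where $\theta_i=t_k$ with probability $\lambda_{ik}$ for each $(i,k)\in\mathcal G$, and $\theta_i=0$ with the remaining probability. Define
$$L_\theta(x)=\frac{e^{\langle\theta,x\rangle}}{\E_Xe^{\langle\theta,X\rangle}},\qquad L_{ik}(x_i)=\frac{e^{t_kx_i}}{\E e^{t_kX_i}},\qquad S=\frac{64|\theta|^2}{R^2}.$$
Then $S$ is the sum of the numbers $4^{-k}$ over the pairs $(i,k)$ with $\theta_i=t_k$. We need three estimates.

First, $S$ is a sum of independent variables with values in $[0,1/4]$, and $\E S=s/3\in[\frac1{48},\frac1{24}]$. Thus $\E S^2\le(\E S)^2+\frac14\E S\le\frac7{24}\E S$. For $Y=\sqrt S\,1_{\{S\le1/3\}}$ we get
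\begin{equation}\label{e1}
M:=\E Y\ge\E[S(1-3S)]\ge\frac18\E S\ge\frac1{384}.
\end{equation}

Second, Lemma \ref{tilts} and (\ref{good}) give $\E L_{ik}(X_i)^2\le3/q_{ik}\le q_{ik}^{-3}\le N^{3\cdot4^{-k}}$. By independence of the coordinates,
\begin{equation}\label{e2}
\E_XL_\theta(X)^2\le N^{3S}\le N\qquad\text{whenever }S\le1/3.
\end{equation}

Third, for $(i,k),(i,l)\in\mathcal G$ with $k\le l$, Lemma \ref{tilts} gives
$$\lambda_{ik}\lambda_{il}\,\E L_{ik}(X_i)L_{il}(X_i)\le\frac13\,2^{k-l}s_{ik}^{3/4}s_{il}^{1/4}\le\frac13\,2^{k-l}\Big(\frac34s_{ik}+\frac14s_{il}\Big).$$
Summing over $k$ and $l$, we find $\E(\sum_k\lambda_{ik}L_{ik}(X_i))^2\le\frac43\sum_ks_{ik}$, where the sums run over $k$ with $(i,k)\in\mathcal G$. Since $\bar L(x)=\prod_i\big(1+\sum_k\lambda_{ik}(L_{ik}(x_i)-1)\big)$, it follows that
\begin{equation}\label{e3}
\E\bar L(X)^2=\prod_i\Big(1+\Var\sum_k\lambda_{ik}L_{ik}(X_i)\Big)\le e^{4s/3}\le2.
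\end{equation}

Now $|\theta|\ge RY/8$, and $YL_\theta(X)/M$ is a probability density with respect to the joint law of $(\theta,X)$. Lemma \ref{random} and Jensen's inequality yield
$$\Gamma_N(X)\ge\frac{RM}8\exp\Big(-\frac{\E[YL_\theta(X)^2]}{MN}-\frac{\E[YL_\theta(X)\bar L(X)]}M\Big).$$
The first quotient in the exponent is at most $1$, by (\ref{e2}). The second is at most $2/M$, by (\ref{e3}) and the bound $Y\le1$. In view of (\ref{e1}), we conclude that $\Gamma_N(X)\ge cR$. \hfill$\square$

\section{Upper bounds}

All our upper bounds rest on the following inequality, which again needs neither independence nor log-concavity.

\begin{lemma}\label{parts}
Let $\mu$ have density $f$ on $\R^n$. Let $A_1,\dots,A_n$ be measurable functions with values in $[0,K]$, let $B$ be a $\mu$-integrable vector field, and let $G$ be a $\mu$-integrable function. Suppose that, in the sense of distributions,
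\begin{equation}\label{pde}
\sum_{i=1}^n\partial_i^2(A_if)=\operatorname{div}(Bf)+Gf.
\end{equation}
Then for every convex $1$-Lipschitz function $u$ and all $0<\eta<1/R$,
$$\frac1\eta\int_{\{0<u\le\eta\}}\sum_iA_i(\partial_iu)^2\,d\mu\le KR+\int|\langle B,\nabla u\rangle|\,d\mu+\frac1R\int|G|\,d\mu.$$
\end{lemma}

\begin{proof}
Define $\phi$ by $\phi=0$ on $(-\infty,0]$ and $\phi'(t)=\min(t/\eta,1)-\min(Rt,1)$ for $t>0$. Then
$$0\le\phi'\le1,\qquad0\le\phi\le1/R,\qquad\phi''=\eta^{-1}1_{(0,\eta]}-R\,1_{(0,1/R]}\quad\text{a.e.}$$
Convexity of $u$ gives $\partial_i^2(\phi\circ u)\ge\phi''(u)(\partial_iu)^2$. Testing (\ref{pde}) against $\phi\circ u$, we get
\begin{equation}\label{tested}
\int\phi''(u)\sum_iA_i(\partial_iu)^2\,d\mu\le-\int\phi'(u)\langle B,\nabla u\rangle\,d\mu+\int\phi(u)G\,d\mu.
\end{equation}
The approximation behind this step is given in the Appendix. Since $\sum_iA_i(\partial_iu)^2\le K$, the term $-R\,1_{(0,1/R]}$ of $\phi''$ costs at most $KR$, and the lemma follows.
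\end{proof}

If $Q$ is a non-empty closed convex set and $u=\operatorname{dist}(\cdot,Q)$, then $u$ is convex and $1$-Lipschitz, and
\begin{equation}\label{shell}
|\nabla u|=1\ \text{ a.e. on }\{u>0\},\qquad(Q+\eta B_2^n)\setminus Q\subset\{0<u\le\eta\}.
\end{equation}
The same is true when $u(x)=\max_{j\le N}(\langle x,\nu_j\rangle-b_j)$ with unit vectors $\nu_j$, and $Q=\{u\le0\}$. The boundary of a convex set is $\mu$-null, so it is enough to consider closed sets.

Next we construct the weights. The density is replaced by a smooth function $w$, comparable to it wherever $h\le R$. The derivative of $w$ is then split into a subgaussian part and a part whose own derivative is small.

\begin{lemma}\label{weight}
Let $\xi$ have a log-concave density $f$ on $\R$, let $R>0$ and $4\le N\le\infty$. Put $a=\min(1,h^2/R^2)$ and $\Omega=\{p\ge N^{-a}\}$, with $\Omega=J$ if $N=\infty$. There are absolutely continuous integrable functions $w,\beta,\gamma$ on $\R$, vanishing outside $J$, with $w'=\beta+\gamma$ and
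\begin{enumerate}
\item[(i)] $w\approx f\min(1,R^2/h^2)$ on $J$;
\item[(ii)] $\int\beta=0$ and $|\beta|\le CRf\sqrt{\log(1/p)/\log N}$ (so $\beta=0$ if $N=\infty$);
\item[(iii)] $\int\gamma'=0$ and $\int_J(\gamma')^2/f\le CR^4\,\E[a(\xi)^21_\Omega(\xi)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of $w$.} Let $F_2(x)=\int_{-\infty}^xF$ and $\bar F_2(x)=\int_x^\infty\bar F$. For $x\in J$ and $y\ge0$, the relations (\ref{mon}) and (\ref{basic}) give
$$\bar F(x)-y\frac{f(x)}{F(x)}\le\bar F(x+y)\le\bar F(x)e^{-r^+(x)y}.$$
We integrate in $y$, using the left inequality only as long as its left side is positive. Together with the symmetric statement for $F$, this gives
$$r^+\le\frac{\bar F}{\bar F_2}\le\frac{2f}{F\bar F}\le4h,\qquad r^-\le\frac F{F_2}\le4h.$$
Hence $\tilde h=F/F_2+\bar F/\bar F_2$ satisfies $h\le\tilde h\le8h$. Define
$$w=\frac{F\bar F\,\tilde h}{1+\tilde h^2/R^2}\quad\text{on }J.$$
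Since $p/2\le F\bar F\le p$, property (i) holds.

Call a positive function $g$ on $J$ \emph{tame} if $g'$ is locally Lipschitz, $|g'|\le Chg$ and $|g''|\le Ch^2g$. By (\ref{basic}) and the bounds above, $F,\bar F,F_2,\bar F_2$ are tame, and so are positive constants. Sums, products and reciprocals of tame functions are tame, with a controlled constant. Thus $w$ is tame with an absolute constant, and (i) gives
\begin{equation}\label{wder}
|w'|\le C_0R\sqrt a\,f,\qquad h|w'|+|w''|\le CR^2af.
\end{equation}
At an infinite endpoint of $J$ we have $f\to0$. At a finite endpoint, $h\to\infty$ while $f$ stays bounded. In both cases $w$ and $w'$ tend to $0$. So, extended by zero, they are absolutely continuous on $\R$.

\emph{The splitting.} If $N=\infty$, take $\beta=0$ and $\gamma=w'$. Otherwise put
$$\tau=C_0Rf\sqrt{\frac{\log(1/p)}{\log N}},\qquad\gamma_0=\operatorname{sgn}(w')\,(|w'|-\tau)_+.$$
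The function $\gamma_0$ is locally Lipschitz on $J$ and tends to $0$ at the endpoints. By (\ref{wder}), the set $\{|w'|>\tau\}$ is contained in $\Omega$. Since $p\le1/2$, (\ref{basic}) gives $|\tau'|\le2h\tau$, which is at most $2h|w'|$ on that set. Therefore
\begin{equation}\label{g0}
h|\gamma_0|+|\gamma_0'|\le CR^2af\,1_\Omega\quad\text{a.e.}
\end{equation}

It remains to correct the mean. Let $\kappa=\int\gamma_0$. We have $\int w'=0$ and $|w'-\gamma_0|\le\tau$. Using also (\ref{g0}) and $h\ge h(m)$, we find
\begin{equation}\label{kap}
|\kappa|\le\int\tau\le\frac{CR}{\sqrt{\log N}},\qquad h(m)|\kappa|\le CR^2\,\E[a(\xi)1_\Omega(\xi)].
\end{equation}
Let $\omega=F\bar F/\int F\bar F$. As $\int F\bar Ff=1/6$ and $f\le h(m)$, we have $\int F\bar F\ge1/(6h(m))$. Consequently, $\omega\le6f$ and $|\omega'|\le6h(m)f$. Set
$$\gamma=\gamma_0-\kappa\omega,\qquad\beta=w'-\gamma_0+\kappa\omega.$$
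Then (ii) follows from the first inequality in (\ref{kap}). Property (iii) follows from (\ref{g0}), the second inequality in (\ref{kap}) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{poly}.} Suppose that $\Psi_N(R)\le1/4$. Let $u$ be the distance from a closed convex set if $N=\infty$, and let $u(x)=\max_{j\le N}(\langle x,\nu_j\rangle-b_j)$ with $|\nu_j|=1$ if $N<\infty$. Fix $0<\eta<1/R$ and put $D=\{0<u\le\eta\}$. By (\ref{shell}), it suffices to prove that
\begin{equation}\label{goal}
\frac{\mu(D)}\eta=\frac1\eta\sum_{i=1}^n\int_D(\partial_iu)^2\,d\mu\le CR.
\end{equation}

Note that $h_i(m_i)<R$ for every $i$. Otherwise $a_i\equiv1$, and then $\Psi_N(R)\ge1-2/N\ge1/2$. It follows that $\|f_i\|_\infty\le R$, and that $\{h_i>R\}$ is the union of at most two intervals, one at each end of $J_i$. We call these intervals \emph{tails}. If $Z$ is a tail of $X_i$, with probability $q_Z$, then $f_i$ equals $Rq_Z$ at the inner endpoint of $Z$. Hence, by (\ref{basic}),
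\begin{equation}\label{suptail}
\sup_Zf_i\le2Rq_Z.
\end{equation}
Call $Z$ \emph{heavy} if $q_Z\ge2/N$, and \emph{light} otherwise. There are no light tails if $N=\infty$. We split the $i$th integral in (\ref{goal}) according to the position of $x_i$.

\emph{The bulk.} Apply Lemma \ref{weight} to each coordinate, and set
$$A_i(x)=\frac{w_i(x_i)}{f_i(x_i)},\qquad B_i(x)=\frac{\beta_i(x_i)}{f_i(x_i)},\qquad G(x)=\sum_{i=1}^n\frac{\gamma_i'(x_i)}{f_i(x_i)},$$
with $0/0=0$. Since $A_if=w_i(x_i)\prod_{j\ne i}f_j(x_j)$, equation (\ref{pde}) holds. By (i), $0\le A_i\le C$, and $A_i\ge c$ where $h_i(x_i)\le R$. By (iii), $G(X)$ is a sum of independent centered variables, and
$$\E|G(X)|\le CR^2\sqrt{\Psi_N(R)}\le CR^2.$$
If $N=\infty$, then $B=0$. If $N<\infty$, then (ii) and the identity $\E p_i(X_i)^{-1/2}=2\sqrt2$ show that the independent centered variables $B_i(X)$ are subgaussian with constant $CR/\sqrt{\log N}$. The same is then true of $\langle B(X),\nu_j\rangle$, and so
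$$\E|\langle B(X),\nabla u(X)\rangle|\le\E\max_{j\le N}|\langle B(X),\nu_j\rangle|\le CR.$$
Lemma \ref{parts} now gives
$$\frac1\eta\sum_i\int_{D\cap\{h_i(x_i)\le R\}}(\partial_iu)^2\,d\mu\le CR.$$

\emph{Heavy tails.} On a line parallel to the $i$th axis, $u$ has at most two intervals of monotonicity, so $\int|\partial_iu|1_D\,dx_i\le2\eta$. Since $|\partial_iu|\le1$, the bound (\ref{suptail}) gives
$$\frac1\eta\int_{D\cap\{x_i\in Z\}}(\partial_iu)^2\,d\mu\le4Rq_Z.$$
We have $a_i=1$ on $Z$, so a heavy tail contributes $q_Z-1/N\ge q_Z/2$ to $\Psi_N(R)$. Hence the probabilities of the heavy tails add up to at most $1/2$, and these tails contribute at most $2R$ to (\ref{goal}).

\emph{Light tails.} Let $Z$ be a light tail of $X_i$. Conditionally on $X_i\in Z$, the coordinates are independent and log-concave. Their densities are at most $2R$, by (\ref{suptail}), so their variances are at least $1/(48R^2)$. Thus $\langle X,\nu_j\rangle$ is conditionally log-concave with variance at least $1/(48R^2)$. A log-concave density on $\R$ with variance $\sigma^2$ is bounded by $1/\sigma$ (see \cite{BGVV}), so its conditional density is at most $7R$. At almost every $x$ there is a $j$ with $u(x)=\langle x,\nu_j\rangle-b_j$ and $\nabla u(x)=\nu_j$. Therefore
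$$\frac1\eta\int_{D\cap\{x_i\in Z\}}(\partial_iu)^2\,d\mu\le\frac2N\cdot7R\sum_{j=1}^N\langle\nu_j,e_i\rangle^2.$$
Summing over $i$ and over the two possible tails gives at most $28R$.

This proves (\ref{goal}), and with it Theorem \ref{poly}. \hfill$\square$

\subsection{Proof of Theorem \ref{main}.} Put $H=(\sum_ih_i(X_i)^4)^{1/4}$, and let $M$ be a median of $H$. We show that $M\approx R_\infty$. Let $W=\sum_ia_i^2$, so that $\E W=\Psi_\infty(R)$ and $W\le H^4/R^4$.

If $\Psi_\infty(R)\le1/4$, then $P(H\ge R)\le P(W\ge1)\le1/4$. Thus $M\le R_\infty$.

If $\Psi_\infty(R)>1/4$, then $\E W^2\le(\E W)^2+\E W\le5(\E W)^2$. The Paley--Zygmund inequality gives
\begin{equation}\label{pz}
P(H>R/2)\ge P(W>1/8)\ge1/20.
\end{equation}
To compare this with the median, we bound the upper tail of $H$. For a log-concave density on $\R$ and $0<v\le v'<1$, the monotonicity of $r^+$ implies
$$r^-(F^{-1}(v))\le\frac{r^+(F^{-1}(v))}v\le\frac{r^+(F^{-1}(v'))}v\le\frac{2v'}v\,h(F^{-1}(v')).$$
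Take $K$ independent copies of $X$. Let $U_i$ be the least of the $K$ values of $F_i(X_i)$, and let $U_i'=1-(1-U_i)^K$. The variables $U_i'$ are independent and uniform, and $U_i\le U_i'\le KU_i$. By the last display and the monotonicity of $r^-$, each of the $K$ copies of $H^-=(\sum_ir_i^-(X_i)^4)^{1/4}$ is at most
$$2K\Big(\sum_ih_i(F_i^{-1}(U_i'))^4\Big)^{1/4},$$
which has the law of $2KH$. Hence $P(H^-\le2KM)^K\ge1/2$, and so $P(H^->2KM)\le1/K$. The same holds for the variable $H^+$ defined with $r^+$. As $H\le H^++H^-$, we obtain $P(H>4KM)\le2/K$. For $K=41$, this and (\ref{pz}) give $R\le328M$. Thus $R_\infty\le328M$. \hfill$\square$

\subsection{Dependent coordinates.}

We use two known facts. A non-negative log-concave random variable $\xi$ satisfies $\E\xi^2\le2(\E\xi)^2$; see \cite{BGVV}. If $X$ has a log-concave density $e^{-V}$ on $\R^n$, then $\Var V(X)\le n$. The second is due to Nguyen and to Wang; see \cite{FMW}. As in \cite{EGT}, the perimeter will be bounded by $\E|\nabla V(X)|$.

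\medskip
\textbf{Proof of Theorem \ref{iso}.} Suppose first that $X$ has density $e^{-V}$, where $V$ is smooth and convex with bounded Hessian. Apply Lemma \ref{parts} with $A_i=1$, $B=-\nabla V$ and $G=0$, and let $R\to0$. For $u=\operatorname{dist}(\cdot,Q)$ we get
\begin{equation}\label{first}
P(0<u(X)<\eta)\le\eta\,\E|\nabla V(X)|.
\end{equation}
Let $\mathcal E$ be a standard exponential variable independent of $X$. The vector $(X,V(X)+\mathcal E)$ has the log-concave density $e^{-t}1_{\{t\ge V(x)\}}$. Hence, for each fixed $y\in\R^n$, the variable
$$\xi_y=V(X)+\mathcal E-V(y)-\langle\nabla V(y),X-y\rangle$$
is log-concave. It is non-negative, since $V$ is convex. So its standard deviation is at most its mean. By isotropicity and the triangle inequality,
$$|\nabla V(y)|-\sqrt n\le\sqrt{\Var\xi_y}\le\E\xi_y=\E V(X)+1-V(y)+\langle\nabla V(y),y\rangle.$$
Integrate in $y$ with respect to $\mu$. Since $\E\langle\nabla V(X),X\rangle=n$, the result is
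$$\E|\nabla V(X)|\le n+\sqrt n+1.$$

For a general $X$, apply this and (\ref{first}) to $(X+\epsilon g)/\sqrt{1+\epsilon^2}$, where $g$ is an independent standard Gaussian vector, and let $\epsilon\to0$. The set $\{0<u<\eta\}$ is open, so $P(0<u(X)<\eta)\le\eta(n+\sqrt n+1)$. This proves the upper bound.

For independent standard exponential coordinates, the set $[\epsilon,\infty)^n$ has perimeter $ne^{-n\epsilon}$. Let $\epsilon\to0$, and note that centering does not change $\Gamma$. \hfill$\square$

\medskip
\textbf{Proof of Proposition \ref{hess}.} We may assume that $\E X=0$ and that the density vanishes on the boundary of its support. Letwin's theorem \cite[Theorem 1.2]{Let}, after a linear change of variables, states that for every symmetric matrix $M$,
$$\Var\langle MX,X\rangle\le8\|\Sigma^{1/2}M\Sigma^{1/2}\|_{HS}^2.$$
Take $M=\Sigma^{-2}/\|\Sigma^{-1}\|_{HS}$, so that the right hand side equals $8$ and $\tr M=\|\Sigma^{-1}\|_{HS}$. In Lemma \ref{random}, let $\theta\sim N(0,M)$, let $\Lambda$ be the constant $\frac12\E\langle MX,X\rangle$, and let $N\to\infty$. Then $\log\bar L(X)=\frac12\langle MX,X\rangle-\Lambda$ is centered and has variance at most $2$. Moreover,
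$$\E_\theta|\theta|L_\theta(x)=\bar L(x)\,\E|\theta+Mx|\ge\bar L(x)\,\E|\theta|\ge c\,\bar L(x)\sqrt{\tr M}.$$
By Chebyshev's inequality, $\E[\bar L(X)e^{-\bar L(X)}]\ge c$. The lower bound follows.

For the upper bound, use Lemma \ref{parts} with $A_i=1$, $B=0$ and $G=|\nabla V|^2-\Delta V$. Bochner's integral formula and the identity $\int\nabla V\otimes\nabla V\,d\mu=\int\nabla^2V\,d\mu$ give
$$\int G^2\,d\mu=\int\Big(\|\nabla^2V\|_{HS}^2+\langle\nabla^2V\,\nabla V,\nabla V\rangle\Big)d\mu\le2\|T\|_{HS}^2.$$
Thus $\Gamma(X)\le R+\sqrt2\,\|T\|_{HS}/R$ for every $R>0$. Take $R=\|T\|_{HS}^{1/2}$. \hfill$\square$

\medskip
In Case 2 of Section 2, the convex hull structure of the polytope was controlled by one-dimensional data only. We do not know a substitute for such data in general.

\begin{question}
Is there an explicit formula for $\Gamma(X)$, valid up to absolute constants for all log-concave random vectors? Is there one for all vectors with independent coordinates and bounded densities?
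\end{question}

\section{Appendix}

\textbf{Justification of (\ref{tested}).} Let $g$ be smooth, with $g$, $\nabla g$ and $\nabla^2g$ bounded. Test (\ref{pde}) against $g(x)\chi(x/\rho)$, where $\chi$ is a smooth compactly supported function equal to $1$ near the origin. Letting $\rho\to\infty$, we get
$$\int\sum_iA_i\,\partial_i^2g\,d\mu=-\int\langle B,\nabla g\rangle\,d\mu+\int Gg\,d\mu.$$
Let $u_\epsilon$ and $\phi_\delta$ be standard mollifications of $u$ and $\phi$. Then $u_\epsilon$ is convex and $1$-Lipschitz with bounded Hessian, and $\phi_\delta'\ge0$. Taking $g=\phi_\delta\circ u_\epsilon$ proves (\ref{tested}) for the pair $(\phi_\delta,u_\epsilon)$. As $\epsilon\to0$, we have $u_\epsilon\to u$ uniformly and $\nabla u_\epsilon\to\nabla u$ almost everywhere. So (\ref{tested}) holds for $(\phi_\delta,u)$, by dominated convergence. As $\delta\to0$, the functions $\phi_\delta''$ converge boundedly to $\phi''$ except at $0$, $\eta$ and $1/R$. These three values do not matter, because $\nabla u=0$ almost everywhere on any level set of $u$. This proves (\ref{tested}).

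\medskip
\textbf{Observation \ref{o1}.} By Theorem \ref{main} and the law of large numbers, $\Gamma(X)=O(n^{1/4})$ if and only if $\E h(X_1)^4<\infty$. If $f$ has a jump at an endpoint of $J$, then $h$ has order $1/p$ near it, and this moment is infinite. Suppose that $f$ is continuous. Then $I=f\circ F^{-1}$ vanishes at $0$ and $1$, and $I'=(f'/f)\circ F^{-1}$. Hardy's inequality and (\ref{basic}) give
$$\E h(X_1)^4=\int_0^1\Big(\frac{I(v)}{\min(v,1-v)}\Big)^4dv\approx\int_0^1|I'|^4=\int|f'/f|^4f.$$

\medskip
\textbf{Observation \ref{o2}.} Here $h(x)$ is comparable to $1+1/x$, with constants depending on $s$. For $R\ge2$, the quantity $\Psi_\infty(R)$ is therefore comparable to $nR^{-s}$, $nR^{-4}\log R$ or $nR^{-4}$, according as $s<4$, $s=4$ or $s>4$. Apply Theorem \ref{poly}.

\medskip
\textbf{Observation \ref{o3}.} After a rotation the coordinates are independent, and $h_i^2\approx\sigma_i^{-2}\log(1/p_i)$. The $i$th term of $\Psi_N(R)$ is always at most $C(\sigma_iR)^{-4}$. It vanishes if $\sqrt{\log N}\le c\sigma_iR$. If $\sqrt{\log N}\ge C\sigma_iR$, the indicator equals $1$ on $\{p_i\ge1/4\}$, and the term is at least $\frac12\min(1,c(\sigma_iR)^{-4})$. The first two facts bound $R_N$ from above by a constant times the stated minimum, and the third bounds it from below.

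\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{The reverse isoperimetric problem for Gaussian measure}, Discrete Comput. Geom. 10 (1993), 411--420.

\bibitem{Ben} V. Bentkus, \emph{On the dependence of the Berry--Esseen bound on dimension}, J. Statist. Plann. Inference 113 (2003), 385--402.

\bibitem{BGHT} S. Brazitikos, A. Giannopoulos, A. Hmadi, N. Tziotziou, \emph{On the maximal perimeter of isotropic log-concave probability measures}, arXiv:2602.03831.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov, K. Kato, \emph{Central limit theorems and bootstrap in high dimensions}, Ann. Probab. 45 (2017), 2309--2352.

\bibitem{EK} R. Eldan, B. Klartag, \emph{Pointwise estimates for marginals of convex bodies}, J. Funct. Anal. 254 (2008), 2275--2293.

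\bibitem{EGT} A. Eskenazis, A. Giannopoulos, N. Tziotziou, \emph{Functional perimeter and the dimensional Brunn--Minkowski inequality for log-concave measures}, arXiv:2605.02747.

\bibitem{FMW} M. Fradelizi, M. Madiman, L. Wang, \emph{Optimal concentration of information content for log-concave densities}, High Dimensional Probability VII, Birkh\"auser, 2016, 45--60.

\bibitem{IS} Yu. I. Ingster, I. A. Suslina, \emph{Nonparametric goodness-of-fit testing under Gaussian models}, Springer, 2003.

\bibitem{KL} B. Klartag, J. Lehec, \emph{Thin-shell bounds via parallel coupling}, preprint, 2025.

\bibitem{KOS} A. Klivans, R. O'Donnell, R. Servedio, \emph{Learning geometric concepts via Gaussian surface area}, Proc. 49th FOCS (2008), 541--550.

\bibitem{Let} B. Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.

\bibitem{L1} G. V. Livshyts, \emph{Maximal surface area of a convex set in $\R^n$ with respect to log concave rotation invariant measures}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116 (2014), 355--383.

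\bibitem{L2} G. V. Livshyts, \emph{Maximal surface area of polytopes with respect to log-concave rotation invariant measures}, Adv. in Appl. Math. 70 (2015), 54--69.

\bibitem{L3} G. V. Livshyts, \emph{Some remarks about the maximal perimeter of convex sets with respect to probability measures}, Commun. Contemp. Math. 23 (2021).

\bibitem{Naz} F. Nazarov, \emph{On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807 (2003), 169--187.

\end{thebibliography}

\end{document}
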